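\documentclass{appolb}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{The disappearance of the critical end point in a strong magnetic field:
the role of the 't~Hooft interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chiral transition in a strong magnetic field is studied analytically in the
2+1 flavor Nambu--Jona-Lasinio model with Polyakov loop. It has been conjectured
that, with a scalar coupling fitted to inverse magnetic catalysis, the critical
end point (CEP) eventually leaves the phase diagram. We prove, for physical quark
masses and with all Landau levels, that from $eB=4$ GeV$^2$ up to the field at
which the fitted coupling vanishes no continuous family of stable states enters
the restored phase, at any temperature or chemical potential. The instability is
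driven by the 't~Hooft interaction. The same interaction keeps the transition
temperature above $0.11\sqrt{eB}$, and it must be reduced by a factor larger than
33 to reach the lattice temperature at $eB=9$ GeV$^2$.
\end{abstract}

\section{Inverse magnetic catalysis and the 't~Hooft interaction in the PNJL model}

Whether a magnetic field can change the order of the chiral transition matters
for heavy ion collisions, for the early Universe and for magnetars.

Lattice QCD (LQCD) shows that the transition temperature decreases with the field
\cite{Bali}. The Nambu--Jona-Lasinio (NJL) model and its Polyakov loop extension
(PNJL) reproduce this inverse magnetic catalysis (IMC) if the scalar coupling
weakens with the field \cite{Farias,Fit}. The fit of Ref.~\cite{Fit} is
\begin{equation}
G_s=G_s^0\,\frac{1+0.0108805\,\zeta^2-1.0133\times10^{-4}\zeta^3}
{1+0.02228\,\zeta^2+1.84558\times10^{-4}\zeta^4},\qquad
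\zeta=\frac{eB}{(0.3\ {\rm GeV})^2}.
\label{fit}
\end{equation}
With it, Ferreira, Costa and Provid\^encia \cite{Source} followed the critical
end point (CEP) numerically up to $eB\sim1$ GeV$^2$. By extrapolation they
conjectured that it disappears at the temperature axis, leaving a transition that
is everywhere of first order (see also \cite{Costa,Multiple}).

The closest earlier evidence is numerical. In the NJL model at zero chemical
potential the transition temperature starts to rise at $eB\approx1.1$ GeV$^2$,
and a first-order transition appears at $1.25$ GeV$^2$ \cite{Fit}. A critical
field was also found in a nonlocal model expanded for weak fields \cite{Marquez}.
In QCD a first-order transition was predicted for very strong fields
\cite{Cohen,Endrodi}. LQCD finds a crossover at $98(3)$ MeV for $eB=4$ GeV$^2$
and a first-order transition at $63(5)$ MeV for $9$ GeV$^2$ \cite{DElia}, and a
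holographic model places the end point at $7.22$ GeV$^2$ \cite{Liu}. Here we
treat the conjecture analytically, in this range of fields and in the whole
$T$--$\mu_B$ plane.

We use the mean-field model of Refs.~\cite{Source,Costa}, with $T>0$ and a common
quark chemical potential $\mu=\mu_B/3$. All quantities are in GeV units. The
parameters are $\Lambda=0.6023$, $m_u=m_d=0.0055$, $m_s=0.1407$,
$G_s^0\Lambda^2=1.835$ and, for the 't~Hooft coupling $K$, $K^0\Lambda^5=12.36$
\cite{Rehberg}. With $\tau=T_0/T$ and $\rho^2=\Phi\Pb$, the Polyakov potential is
\cite{Roessner}
\begin{align*}
{\cal U}/T^4&=-\tfrac12(3.51-2.47\tau+15.2\tau^2)\rho^2-1.75\,\tau^3\ln{\cal H},\\
{\cal H}&=1-6\rho^2+4(\Phi^3+\Pb^3)-3\rho^4 .
\end{align*}
Any $T_0\le0.27$ is allowed. The NJL model is obtained by fixing $\Phi=\Pb=1$.

Let $x=E/T$, $\xi=e^{\mu/T}$ and
$Z_+=1+3\Phi\xi e^{-x}+3\Pb\xi^2e^{-2x}+\xi^3e^{-3x}$. The function $Z_-$ follows
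from $\xi\to1/\xi$, $\Phi\leftrightarrow\Pb$. The occupation numbers $f_\pm$
enter through
\[
t(E)=1-f_+-f_-=\tfrac13\partial_x\ln(e^{3x}Z_+Z_-),\qquad
A(M)=\int_0^\infty\!dp\,\frac{1-t(E)}{E},
\]
where $E=\sqrt{p^2+M^2}$ and $0<t<1$. Put $b=eB/3$, $b_u=2b$ and $b_d=b_s=b$. The
condensates are $\sigma_f=-\langle\bar q_fq_f\rangle=3M_fW_f(M_f)/2\pi^2$, with
\cite{Menezes}
\begin{equation}
W_f(M)=2\int_0^\Lambda\frac{p^2dp}{E}
+b_f\Big[{\cal B}\Big(\frac{M^2}{2b_f}\Big)-A(M)-2\sum_{n\ge1}A(E_n)\Big].
\label{W}
\end{equation}
Here $E_n=\sqrt{M^2+2nb_f}$ and
${\cal B}(y)=\ln\Gamma(y)-(y-\frac12)\ln y+y-\frac12\ln2\pi$. The gap equations
$M_i=m_i+4G_s\sigma_i+2K\sigma_j\sigma_k$, with $i,j,k$ distinct, become
\begin{equation}
M_i=m_i+\gamma M_iW_i+\kappa M_jW_jM_kW_k,\qquad
\gamma=\frac{6G_s}{\pi^2},\quad \kappa=\frac{9K}{2\pi^4}.
\label{gap}
\end{equation}
For $K=K^0$ one has $\kappa\simeq7.204$.

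A \emph{solution} is a homogeneous solution of Eq.~(\ref{gap}) with $M_f>0$ and
$\sigma_f>0$. In the PNJL model it also solves the Polyakov loop equations, with
$0\le\Phi,\Pb\le1$, ${\cal H}>0$, and $\Phi=\Pb$ if $\mu=0$.

Where all $d\sigma_f/dM_f>0$, the free energy at given $T,\mu,\Phi,\Pb$ is a
function of the condensates, with gradient
$M_i(\sigma_i)-m_i-4G_s\sigma_i-2K\sigma_j\sigma_k$. Such a solution is
\emph{unstable} if the Hessian has a negative eigenvalue. It then cannot be the
equilibrium state.

\section{The influence of the 't~Hooft interaction on the existence of the
critical end point}

The 't~Hooft term is cubic in the condensates, and it is known to produce a
first-order transition for three very light flavors \cite{Pisarski,Fukushima}. It
is also known that the lowest Landau level enhances each condensate in proportion
to $eB$ \cite{Gusynin}. We show that together these two effects overcome the
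physical quark masses. Two scenarios are compared:\\
Case A $-$ no 't~Hooft interaction, $K=0$;\\
Case B $-$ $K=K^0$, as in Ref.~\cite{Source}.

In Case A no field dependence of $G_s$ brings the CEP of the NJL model to the
temperature axis at the temperatures where LQCD finds the transition.

\begin{theorem}\label{tA}
In the NJL model with $K=0$, for every $B$ and every $G_s\ge0$, the gap equations
determine unique positive masses, smooth in $T$ and $\mu_B$, in the region
$T\le160$ {\rm MeV}, $|\mu_B|\le2T$. This region contains no first-order
transition and no CEP.
\end{theorem}

Case B is very different. Let $M_*=200$ MeV, and call a solution \emph{restored}
if $M_u,M_d<M_s<M_*$. This includes every solution whose masses are close to the
current masses. Our main result is the following.

\begin{theorem}\label{tB}
In the NJL or PNJL model let $K=K^0$, $4\le eB\le10$ {\rm GeV}$^2$ and
$0\le G_s\,eB\le0.36$. For all $T$ and $\mu_B$, every solution with
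$M_u,M_d\le M_s=M_*$ is unstable. Moreover, along any path in the $T$--$\mu_B$
plane that enters the restored phase, the equilibrium masses are discontinuous.
\end{theorem}

Chiral restoration is therefore of first order in every direction, and there is
no CEP around which the transition could be avoided. For Eq.~(\ref{fit}),
$G_s\,eB$ equals $0.3596$ at $eB=4$ GeV$^2$ and decreases to zero at
$9.74$ GeV$^2$. The theorem thus gives the conjectured behavior from $4$ GeV$^2$
up to the largest field at which the fitted coupling is attractive.

The same interaction, however, destroys the IMC. Define
\[
F(z)=\ln(z_*/z)-0.42z^2,\qquad z_*=\pi^{-1/2}.
\]

\begin{theorem}\label{tC}
In the NJL or PNJL model let $\mu_B=0$, $eB\ge4$ {\rm GeV}$^2$, $G_s\ge0$ and
$K>0$. Suppose that $z_0^2=[M_*^2+(1.764\,T)^2]/b\le1/4$. A solution with all
$M_f\le M_*$ can exist only if
\begin{equation}
\kappa\,m_s\,[\Lambda^2+bF(z_0)]^{3/2}\,[\Lambda^2+2bF(z_0/\sqrt2)]^{1/2}<1 .
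\label{Kb}
\end{equation}
For $K=K^0$ there is no such solution at $T\le0.11\sqrt{eB}$.
\end{theorem}

In Case B restoration thus requires $T>220$ MeV at $4$ GeV$^2$ and $T>330$ MeV at
$9$ GeV$^2$, against the LQCD values of $98$ and $63$ MeV. No choice of
$G_s(eB)\ge0$ repairs this, so the first-order transition of Case B does not
describe the one seen on the lattice. By Eq.~(\ref{Kb}), restoration below
$70$ MeV at $9$ GeV$^2$ needs $K<K^0/33$, and a bounded transition temperature
needs $K=O[(eB\ln eB)^{-2}]$. The growth of $K$ with the field used in
Ref.~\cite{Moreira} for $eB\le0.6$ GeV$^2$ must therefore reverse at stronger
fields.

These results have the following limits.
\begin{itemize}
\item Theorems \ref{tB} and \ref{tC} concern the model at $eB\gg\Lambda^2$, and
not QCD itself.
\item The threshold of $4$ GeV$^2$ is sufficient, but Ref.~\cite{Fit} indicates
that it is not optimal.
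\item Theorem \ref{tA} does not cover a transition caused by the Polyakov
potential.
\item Stability is tested at fixed $\Phi$ and $\Pb$. This is a necessary
condition when equilibrium is defined by minimization, as in
Refs.~\cite{Costa,Multiple}. If at $\mu\ne0$ one instead eliminates $\Phi-\Pb$
first as a saddle direction, its feedback is not included here. This distinction
does not arise in the NJL model or at $\mu=0$.
\end{itemize}

\section{The response of the condensates to the quark masses}

The whole phase diagram can be treated at once because the medium is controlled
by a single scale,
\[
Y(M)=Me^{A(M)},
\]
through inequalities that hold for all $T$, $\mu$, $\Phi$ and $\Pb$.

Note that $\ln Y=\int_0^\infty dp\,[(p^2+1)^{-1/2}-t/E]$. For $t=\tanh(E/2T)$ the
ratio $t/E$ decreases, so $Y$ increases with $M$ from the BCS value
$Y(0)=\pi e^{-\gamma_E}T\simeq1.7639\,T$.

\begin{lemma}\label{l1}
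For every solution, $Et'\ge t(1-t^2)$ and $Tt'\ge t(1-t)$. If $T\ge0.421$, then
also $t\le\tanh(x/1.7)$.
\end{lemma}

\noindent\emph{Proof.} \emph{(a) The Polyakov loop.} The quark part of the
potential decreases with $\Phi$ and with $\Pb$, so both derivatives of ${\cal U}$
are positive at a solution. With $q=(3.51-2.47\tau+15.2\tau^2)/21\tau^3$ this
reads
\begin{equation}
\lambda\equiv\Pb(1+\rho^2)-2\Phi^2>q{\cal H}\Pb,\qquad
\bar\lambda\equiv\Phi(1+\rho^2)-2\Pb^2>q{\cal H}\Phi .
\label{lens}
\end{equation}
Hence $\lambda,\bar\lambda\ge0$, which is also true in the NJL model.

Put $\alpha=\Pb-\Phi^2$, $\bar\alpha=\Phi-\Pb^2$ and
$\chi=(1-\rho^2)/(1+\rho^2)$. From $\bar\lambda\ge0$ we get
$\bar\alpha\ge\chi\Pb^2$, $\alpha\le\chi\Pb$ and $\Phi^3\ge2\rho^4/(1+\rho^2)$.
The conjugate relations follow from $\lambda\ge0$. Therefore
\[
\alpha^2\le\bar\alpha,\qquad \bar\alpha^2\le\alpha,\qquad 1-3\rho^2+2\Phi^3\ge0 .
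\]
In addition, $4\alpha\bar\alpha=(1-\rho^2)^2-{\cal H}\le1$.

The cubic $r^3-3\Phi r^2+3\Pb r-1$ has discriminant $-27{\cal H}$. It has a real
root $r_3$ and a conjugate pair $r_{1,2}$, all equal to 1 in the NJL model. It is
not positive at $r=\Phi$, so $r_3\ge\Phi$. Likewise $1/r_3\ge\Pb$.

\emph{(b) A Riccati equation.} Let $X=2\cosh x$, $S=\Phi\xi+\Pb/\xi$, $w=X+S$ and
$\beta_a=\xi r_a+1/(\xi r_a)$. Then
\[
P\equiv e^{3x}Z_+Z_-=\prod_a(X+\beta_a)=w^3-3Cw+2D,
\]
with $C=1-\rho^2-\alpha\xi^2-\bar\alpha\xi^{-2}\le1-\rho^2$. By (a) we can write
$\beta_3=S+2c$ and $\beta_{1,2}=S-c\pm ic'$ with $c\ge0$. This gives
$C=c^2-c'^2/3$ and $D=c(c^2+c'^2)$. So $D\ge0$, and $D\ge C^{3/2}$ if $C>0$.

With $y=(w^2-C)/P$ we have $t=2y\sinh x$ and
\[
\partial_xt=t\coth x-Rt^2,\qquad R=1+\frac{2N}{(w^2-C)^2},
\]
where $N=(w^2-C)^2-wP=Cw^2-2Dw+C^2$.

If $C\le0$, then $N\le0$. This is clear when $w^2\ge-C$. Otherwise $-C>4$, so
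$\alpha\xi^2+\bar\alpha\xi^{-2}>4$. Since $N$ decreases with $w$, it is at most
its value at $w=S$, which is
\[
1-\rho^2+9\alpha\bar\alpha-\bar\alpha\xi^4-\alpha\xi^{-4}
-3\lambda\xi^2-3\bar\lambda\xi^{-2}
\le\tfrac{13}4-\alpha^2\xi^4-\bar\alpha^2\xi^{-4}<\tfrac{13}4-8 .
\]
If $C>0$, then $N\le C(w-\sqrt C)^2$, and $N>0$ implies $y>1/w$. In all cases,
\begin{equation}
R\le1+\frac2{(w+1)^2},\qquad\text{and}\qquad y>\frac1w\ \text{ if } R>1 .
\label{R}
\end{equation}

\emph{(c) The differential inequalities.} Since $w+1>e^x$, Eq.~(\ref{R}) gives
$R\le\coth x$. Hence $\partial_xt\ge t(1-t)$, which implies
$x\,\partial_xt\ge t(1-t^2)$ for $x\ge2$.

For $x<2$ we have $X<8$. We use the Cusa--Huygens inequality
$x\ge3\sinh x/(2+\cosh x)$. With $v=(X+2)y$, it reduces the claim to
\[
2/v+v+2y\ge3R .
\]
If $R\le83/81$, the left side is at least $2/v+1.2v\ge2\sqrt{2.4}>3R$. Otherwise
Eq.~(\ref{R}) gives $w<8$ and $y>1/w$, so the left side exceeds $2\sqrt2+2/w$.
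This is enough, because $2/w-6/(w+1)^2$ is decreasing and at $w=8$ is larger than
$0.175>3-2\sqrt2$.

\emph{(d) High temperature.} Equation (\ref{lens}) gives
$1+\rho^2-q{\cal H}>2\rho$. Since ${\cal H}\ge(1-\rho)^3(1+3\rho)$, it follows
that $q(1-\rho)(1+3\rho)<1$. For $T\ge0.421$ one has $q>1.475$, so $\rho>0.8$
(and $\rho=1$ in the NJL model). Then $S\ge1.6$, $C\le0.36$ and
\[
\frac1y=w-\frac{2(Cw-D)}{w^2-C}\ge w-\frac{2\max(C,0)}w\ge X+1.4 .
\]
Hence ${\rm artanh}\,t\le\frac12\ln[(e^x+0.7)/(e^{-x}+0.7)]$. The right side
vanishes at $x=0$ and has slope at most $1/1.7$. \done

\begin{lemma}\label{l2}
For $M'<M\le E$ and $p=\sqrt{E^2-M^2}$,
\[
\frac{dY^2}{dM^2}\le1,\quad Y(M')\le Y(M)+\sqrt{M^2-M'^2},\quad
\frac{1-t(E)}{1+t(E)}\le\frac{Y(M)^2}{(E+p)^2}.
\]
\end{lemma}

\noindent\emph{Proof.} By Lemma \ref{l1}, $h(E)^2=E^2(t^{-2}-1)$ does not
increase. So $t(E')$ lies above $E'/\sqrt{E'^2+h(E)^2}$ for $E'>E$, and below it
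for $E'<E$. Define
\[
Y_M(E)=(E+p)\exp\int_E^\infty\frac{1-t(E')}{\sqrt{E'^2-M^2}}\,dE' .
\]
Then $Y_M(M)=Y(M)$ and $\partial_E\ln Y_M=t/p$. Integrating the two comparisons
gives
\begin{equation}
Y_M(E)\le p+\frac Et,\qquad
\frac{Y_M(E)^2}{Y(M)^2}\le\frac{E+pt}{E-pt}\le\frac{1+t}{1-t}.
\label{YM}
\end{equation}
The third claim follows, since $Y_M(E)\ge E+p$.

Next let $v=p/E$ and $\Psi=t(v+t)/(1+vt)$. Lemma \ref{l1} gives
\[
\frac{d\Psi}{dE}=\frac{t(1-t^2)(1-v^2)/(vE)+(v+2t+vt^2)\,t'}{(1+vt)^2}
\le\frac{t'}v .
\]
The function $\Psi$ runs from $t(M)^2$ at $E=M$ to 1 at infinity. Therefore
\[
\frac{d\ln Y}{d\ln M}=1-\int_M^\infty\frac{t'}v\,dE\le t(M)^2\le\frac{M^2}{Y^2},
\]
where the last step is Eq.~(\ref{YM}) at $E=M$. This is the first claim.

Finally, let $p'=\sqrt{E^2-M'^2}$ and $\Delta=(Y_{M'}-p')-(Y_M-p)$. By
Eq.~(\ref{YM}),
\[
\partial_E\Delta-\frac{t\Delta}{p'}
=[E-t(Y_M-p)]\Big(\frac1p-\frac1{p'}\Big)\ge0 .
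\]
So $\Delta/Y_{M'}$ is nondecreasing. It tends to zero at infinity, hence
$\Delta\le0$. Setting $E=M$ and using $Y(M')\le Y_{M'}(M)$ gives the second
claim. \done

\begin{lemma}\label{l3}
Let $M\le M_*$, $b_f\ge4/3$, $z=Y(M)/\sqrt{b_f}$ and $\ell_f=1.588+\ln b_f$. Then
\begin{align}
W_f&\le0.44+b_f\ln(z_*/z)&&\text{if } b_f\le20/3,\label{up}\\
W_f&\ge\Lambda^2+\tfrac12\ell_fM^2+b_fF(z)&&\text{if } z\le0.54,\label{lo}\\
-MW_f'&\le(z^{-2}-\ell_f)M^2 .\label{der}
\end{align}
\end{lemma}

\noindent\emph{Proof.} Separating $-\frac12\ln2\pi y$ from ${\cal B}(y)$, we
write
\begin{equation}
W_f=V_f+b_f\ln(z_*/z)-H_f,\qquad H_f=2b_f\sum_{n\ge1}A(E_n).
\label{split}
\end{equation}
The term $H_f$ is positive and decreases with $M$. The vacuum term has
$V_f(0)=\Lambda^2$ and, with $E_\Lambda=\sqrt{\Lambda^2+M^2}$ and the digamma
function $\psi$,
\[
\frac{V_f'}M=\frac{2\Lambda}{E_\Lambda}+\ln\frac{2b_f}{(\Lambda+E_\Lambda)^2}
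+\psi\Big(1+\frac{M^2}{2b_f}\Big)\in[\,\ell_f,\ 1.77+\ln b_f\,].
\]
Thus $V_f\le0.44$ for $b_f\le20/3$, which gives Eq.~(\ref{up}). Lemma \ref{l2}
gives Eq.~(\ref{der}).

It remains to show that $H_f\le0.42z^2b_f$ for $z\le0.54$. Let
$T_1=0.365\sqrt{b_f}$. If $T>T_1$, Lemma \ref{l1} would give
$Y\ge1.763\times0.85\,T>0.54\sqrt{b_f}$. So $T\le T_1$.

At $E=E_1$, Lemma \ref{l2} gives $(1-t)/(1+t)\le z^2/8$, and hence
$(1-t)/t\le0.26z^2$. Lemma \ref{l1} then implies
$1-t\le0.26z^2e^{(E_1-E)/T_1}$ for $E\ge E_1$. The Bessel function
${\cal K}_0(E_n/T_1)$ is convex in $n$, so its sum over $n\ge2$ is at most its
integral from $n=3/2$. Therefore
\[
H_f\le0.52z^2b_f\,e^{E_1/T_1}\Big[{\cal K}_0\Big(\frac{E_1}{T_1}\Big)
+\frac{T_1E_{3/2}}{b_f}{\cal K}_1\Big(\frac{E_{3/2}}{T_1}\Big)\Big].
\]
We use $M^2/b_f\le0.03$, ${\cal K}_0(y)\le\sqrt{\pi/2y}\,e^{-y}$ and
${\cal K}_1(y)\le\sqrt{\pi/2y}\,e^{-y}(1+\frac3{8y})$. The result is
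$H_f\le0.52\,(0.637+0.166)\,z^2b_f<0.42z^2b_f$. \done

\section{The order and the temperature of the chiral transition}

\subsection*{Case A: proof of Theorem \ref{tA}}

The gap equations decouple into $1-m_f/M-\gamma W_f(M)=0$. The left side runs
from $-\infty$ to 1, so it is enough to show that $W_f'<0$.

With $\omega_n=(2n+1)\pi T$, the Matsubara representation gives
\[
\varphi(M^2)\equiv\frac1{M^2}+\frac{A'(M)}M
=2\pi T\,{\rm Re}\sum_{n\ge0}\,[M^2+(\omega_n-i\mu)^2]^{-3/2}.
\]
For $|\mu|\le2T/3$, each bracket has an argument of modulus at most
$2\arctan(2/3\pi)<\pi/7$. Its power $-7/2$ then has a positive real part, so
$\varphi$ is convex.

Let ${\cal E}[\varphi]$ be the trapezoidal sum with step $2b_f$ minus the
integral, both over $[M^2,\infty)$. It is nonnegative by convexity, and zero if
$B=0$. The same operation applied to $1/M^2$ gives $-{\cal B}'(M^2/2b_f)$.
Differentiating Eq.~(\ref{W}), we find
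\[
-\frac{W_f'}M={\cal E}[\varphi]+2\Big[\int_0^\Lambda\frac{p^2dp}{E^3}-A(M)\Big].
\]

An integration by parts gives $A=\int_0^\infty p^2E^{-3}j(E)\,dp$, with
$j=1-t+Et'$. Here $t=\sinh x/(\cosh x+\beta)$, with $\beta=\cosh(\mu/T)$. This is
concave in $E$ for $\beta\le2$, so $j(E)\le j(p)\le1$. The function
$\theta(\Lambda-p)-j(p)$ changes sign only at $p=\Lambda$, and $E^{-3}$
decreases. The bracket is therefore at least
\[
E_\Lambda^{-3}\Big[\frac{\Lambda^3}3-4\int_0^\infty p^2(1-t(p))\,dp\Big]
\ge\frac{\Lambda^3-36\zeta(3)\beta T^3}{3E_\Lambda^3},
\]
where we used $1-t\le2\beta/(e^x+1)$. In the stated region
$36\zeta(3)\beta T^3<0.2182<\Lambda^3$. \done

\subsection*{Case B: proof of Theorem \ref{tB}}

Let $a_f=m_f/M_f$, $g_f=\gamma W_f$ and $k_f=1-a_f-g_f$. By Eq.~(\ref{gap}), for
any $K>0$ we have $0<k_f<1$ and
\begin{equation}
k_fM_f^2W_f=\Pi\ \text{ (the same for all } f),\qquad
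k_uk_d=\kappa^2M_s^2W_s^2W_dW_u .
\label{id}
\end{equation}
Define
\[
\eta_f=\frac{d\ln\sigma_f}{d\ln M_f},\qquad Q_f=\frac{a_f+\eta_f^{-1}-1}{k_f}.
\]
For $\delta\sigma_f=\sigma_fv_f$, the Hessian form of the free energy is
\[
2K\sigma_u\sigma_d\sigma_s\Big[\sum_f(2+Q_f)v_f^2-\Big(\sum_fv_f\Big)^2\Big].
\]
Suppose that $\eta_f>0$ and $Q_f\le\bar Q_f$, with $\bar Q_f>0$. The choice
$v_f=1/(2+\bar Q_f)$ shows that the solution is unstable if
\begin{equation}
\sum_f\frac1{2+\bar Q_f}>1 .
\label{crit}
\end{equation}

We verify this when $M_u,M_d\le M_s=M_*$. Throughout, $4/3\le b\le10/3$,
$\gamma b\le0.073$, $a_s=0.7035$ and $2.075<\kappa^2M_*^2<2.076$. Write
$Y_f=Y(M_f)$ and $z_f=Y_f/\sqrt{b_f}$. By Lemma \ref{l2},
\begin{equation}
Y_s^2-M_*^2\le Y_{u,d}^2\le(Y_s+M_*)^2 .
\label{YY}
\end{equation}

\emph{Step 1: $z_s>\frac12-0.2/\sqrt b$.} Otherwise Eq.~(\ref{YY}) gives
$z_d\le1/2$ and $z_u\le1/\sqrt8$. Equation (\ref{lo}) then gives $W_d\ge0.383$
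and $W_u\ge1.468$. It also gives $W_s\ge0.932$, since $F(z_s)\ge0.399$ for
$b\le2$ and $F(z_s)\ge0.304$ for $b\ge2$. By Eq.~(\ref{id}), $k_uk_d>1.01$, which
is impossible.

\emph{Step 2: upper bounds.} Step 1 and Eq.~(\ref{YY}) give $z_s>0.3267$,
$z_d>0.277$ and $z_u>0.195$. From Eq.~(\ref{up}) we get $W_s\le1.67$,
$g_s\le0.064$, $g_d\le0.077$ and $g_u\le0.18$. Hence
\[
0.2325\le k_s\le0.2965,\qquad \Pi\le0.01981 .
\]
Equations (\ref{split}) and (\ref{YY}) also give
\begin{equation}
W_d\le W_s+\frac{0.02}{z_s^2-0.03},\qquad
W_u\le0.44+b\ln\frac2{\pi z_s^2}+\frac{0.04}{z_s^2-0.03}.
\label{du}
\end{equation}

\emph{Step 3: $W_s>0.39$.} For $z_s\le1/2$, Eq.~(\ref{lo}) gives $W_s\ge0.42$.
Suppose that $z_s>1/2$ and $W_s\le0.39$. Then $W_d\le0.481$, $W_u\le3.74$,
$g_u\le0.103$, $g_d\le0.027$, $k_s\ge0.275$ and $\Pi\le0.00463$. The first
identity in Eq.~(\ref{id}) is a quadratic equation for $M_fW_f$:
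\[
(1-g_f)(M_fW_f)^2-m_fW_f\,(M_fW_f)=\Pi W_f .
\]
It gives $M_uW_u\le0.151$ and $M_dW_d\le0.0493$. Hence
$k_sM_*=\kappa M_uW_uM_dW_d<0.054$, which contradicts $k_sM_*\ge0.055$.

\emph{Step 4: the light masses.} Equation (\ref{du}) and Step 3 give
$W_d\le1.67W_s$. We also have $W_u\le9.6W_s$. For $z_s\ge1/2$ this is
$3.74/0.39<9.6$. For $z_s\le1/2$ it follows from
\[
W_u\le0.962+0.935b+2L,\qquad W_s\ge0.40+0.0157b+L,
\]
where $L=-b\ln2z_s\ge0$.

Equation (\ref{id}) now gives $k_uM_u^2\ge0.0093/9.6$ and
$k_dM_d^2\ge0.0093/1.67$. Thus $a_u\le0.177\sqrt{k_u}$ and
$a_d\le0.074\sqrt{k_d}$. With $k_f=1-a_f-g_f$ we obtain
\[
k_u\ge0.674,\qquad a_u/k_u\le0.216,\qquad k_d\ge0.85,\qquad M_d\ge0.074 .
\]
The bound on $\Pi$ then yields
\begin{equation}
M_u^2\le0.030/W_u,\qquad M_d^2\le0.0234/W_d .
\label{Mmax}
\end{equation}

\emph{Step 5: $z_u\le1/2$.} Otherwise $W_u\le1.25$, and Eq.~(\ref{YY}) gives
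$z_s>1/\sqrt2-0.2/\sqrt b$. Then $W_s\le0.52$ and $W_d\le0.60$. Equation
(\ref{id}) gives $k_uk_d<0.43$, which contradicts Step 4.

\emph{Step 6: the range $z_d\ge0.54$.} Here $W_u\le0.44+0.89b$. For $M_u\le M_d$
this follows from $Y_u^2\ge Y_d^2-M_*^2$ and Eq.~(\ref{up}). For $M_u>M_d$ it
follows from $W_u\le W_d/k_u$ and Eq.~(\ref{up}).

Since $M_d\le M_s$, Eq.~(\ref{id}) gives $k_sW_s\le k_dW_d$. Therefore
$W_d^3\ge k_s^2k_u/(2.076\,W_u)\ge1/(57W_u)$, and
\[
\frac{z_d^{-2}-\ell_d}{W_d}\le(1.842-\ln b)\,[57(0.44+0.89b)]^{1/3}<7.1 .
\]
The middle expression decreases with $b$, so it suffices to evaluate it at
$b=4/3$.

\emph{Step 7: the bounds on $Q_f$.} By Eq.~(\ref{der}), $\eta_f\ge1-\nu M_f^2$
whenever $z_f^{-2}-\ell_f\le\nu W_f$. Table \ref{tab} gives such a $\nu$ for
every remaining range of $z_f$.

The rows $z_s\ge0.5$ and $z_d\ge0.54$ follow from Steps 3 and 6. In the other
rows we replace $W_f$ by its lower bound (\ref{lo}), dropping the $M^2$ term for
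$u$ and $d$. The expression $z_f^{-2}-\ell_f-\nu W_f$ is then separately convex
in $\ln z_f$ and in $b$, so only the corners of each range need to be checked.

The remaining columns follow from Eqs.~(\ref{lo}), (\ref{Mmax}) and (\ref{up}).
In every row $\nu M_f^2<1$, so $\eta_f>0$ and
\begin{equation}
Q_f\le\frac{m_f/M_f+\nu M_f^2/(1-\nu M_f^2)}{1-g_{\max}-m_f/M_f}.
\label{Q}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
$f$ & $z_f$ & $\nu$ & $W_{\min}$ & $M_{\max}$ & $g_{\max}$ &
Eq.~(\ref{Q}) at $M_{\max}$\\
\hline
$s$ & 0.3267--0.5 & 7.02 &       & 0.2   & 0.064 & 4.71\\
$s$ & $\ge0.5$    & 5.5  &       & 0.2   & 0.064 & 4.24\\
$u$ & 0.195--0.3  & 7.6  & 1.94  & 0.125 & 0.18  & 0.231\\
$u$ & 0.3--0.4    & 4.4  & 1.10  & 0.166 & 0.18  & 0.218\\
$u$ & 0.4--0.5    & 3.6  &       & 0.2   & 0.075 & 0.219\\
$d$ & 0.277--0.38 & 8.8  & 0.808 & 0.171 & 0.077 & 0.426\\
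$d$ & 0.38--0.54  & 6.4  &       & 0.2   & 0.053 & 0.405\\
$d$ & $\ge0.54$   & 7.1  &       & 0.2   & 0.028 & 0.450\\
\hline
\end{tabular}
\caption{Bounds at $M_s=M_*$ for $4\le eB\le10$ GeV$^2$, each rounded in the safe
direction. $W_{\min}$ is listed only where Eq.~(\ref{Mmax}) is used.}
\label{tab}
\end{table}

The right side of Eq.~(\ref{Q}) is a convex function of $M_f$ divided by a
positive concave one, so on an interval it is largest at an end. The upper ends
are in the table. At the lower ends it is below $0.15$ for $M_d=0.074$ and below
$0.22$ for $M_u=0.04$. For $M_u<0.04$, Step 4 gives directly
$Q_u\le0.216+0.0124/0.674<0.24$.

Hence $Q_u\le0.24$, $Q_d\le0.45$ and $Q_s\le4.71$. Condition (\ref{crit}) holds,
because
\[
\frac1{2.24}+\frac1{2.45}+\frac1{6.71}>1.003 .
\]

\emph{Step 8: the discontinuity.} A continuous family of solutions that enters
the restored phase contains a point with $M_u,M_d\le M_s\le M_*$ and at least one
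equality.

The equality $M_d=M_s$ would give $\sigma_d=\sigma_s$, and hence $m_d=m_s$.

If $M_u=M_s$, then $H_u\le2H_s$, and Eq.~(\ref{split}) gives
$W_u-2W_s\ge b\ln2+\Lambda^2-0.88>0$. Also $Y_u>m_s$, so $g_u\le0.37$ and
$k_u\ge0.59>k_s$. This contradicts $k_uW_u=k_sW_s$.

Only $M_s=M_*$ remains, and that solution is unstable. The family therefore
cannot consist of equilibrium states. \done

\subsection*{The transition temperature: proof of Theorem \ref{tC}}

At $\mu=0$ the roots $r_a$ have modulus one, so $\beta_a\le2$ and
$t\ge\tanh(x/2)$. Lemma \ref{l2}, applied to $\tanh(x/2)$, then gives
$Y(M)^2\le M^2+(1.764\,T)^2$. For masses not above $M_*$ this means
$z_d,z_s\le z_0$ and $z_u\le z_0/\sqrt2$.

Inserting Eq.~(\ref{lo}) in Eq.~(\ref{id}), with $M_s>m_s$ and $k_uk_d<1$, we
obtain Eq.~(\ref{Kb}). For $K=K^0$ and $T\le0.11\sqrt{eB}$ one has
$z_0\le0.3781$. The left side of Eq.~(\ref{Kb}) is then at least
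$1.013\times0.816^{3/2}\times2.27^{1/2}>1.12$, so no such solution exists. \done

\begin{thebibliography}{99}
\bibitem{Bali} G.~S.~Bali et al., JHEP 02 (2012) 044.
\bibitem{Farias} R.~L.~S.~Farias, K.~P.~Gomes, G.~Krein, M.~B.~Pinto,
arXiv:1404.3931.
\bibitem{Fit} M.~Ferreira, P.~Costa, O.~Louren\c co, T.~Frederico,
C.~Provid\^encia, Phys. Rev. D 89, 116011 (2014).
\bibitem{Source} M.~Ferreira, P.~Costa, C.~Provid\^encia, arXiv:1509.01181.
\bibitem{Costa} P.~Costa, M.~Ferreira, D.~P.~Menezes, J.~Moreira,
C.~Provid\^encia, Phys. Rev. D 92, 036012 (2015).
\bibitem{Multiple} M.~Ferreira, P.~Costa, C.~Provid\^encia, Phys. Rev. D 97,
014014 (2018).
\bibitem{Marquez} F.~M\'arquez, R.~Zamora, arXiv:1702.04161.
\bibitem{Cohen} T.~D.~Cohen, N.~Yamamoto, Phys. Rev. D 89, 054029 (2014).
\bibitem{Endrodi} G.~Endr\H odi, JHEP 07 (2015) 173.
\bibitem{DElia} M.~D'Elia, L.~Maio, F.~Sanfilippo, A.~Stanzione,
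arXiv:2111.11237.
\bibitem{Liu} S.~Liu, Y.~Zhang, H.~Liu, X.~Cao, arXiv:2610.07353.
\bibitem{Rehberg} P.~Rehberg, S.~P.~Klevansky, J.~H\"ufner, Phys. Rev. C 53, 410
(1996).
\bibitem{Roessner} S.~R\"o\ss ner, C.~Ratti, W.~Weise, Phys. Rev. D 75, 034007
(2007).
\bibitem{Menezes} D.~P.~Menezes et al., Phys. Rev. C 79, 035807 (2009); Phys.
Rev. C 80, 065805 (2009).
\bibitem{Pisarski} R.~D.~Pisarski, F.~Wilczek, Phys. Rev. D 29, 338 (1984).
\bibitem{Fukushima} K.~Fukushima, arXiv:0803.3318.
\bibitem{Gusynin} V.~P.~Gusynin, V.~A.~Miransky, I.~A.~Shovkovy, Nucl. Phys. B
462, 249 (1996).
\bibitem{Moreira} J.~Moreira, P.~Costa, T.~E.~Restrepo, arXiv:2101.12004.
\end{thebibliography}

\end{document}
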